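\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\begin{center}
{\Large\bf A short proof of Fisher--Hartwig asymptotics\\[4pt]
on a circular arc}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\section{Introduction}
We give a short proof of Krasovsky's asymptotic formula \cite{K} for Toeplitz
determinants whose symbol lives on a circular arc and has root singularities
there. We deduce it from Widom's formula for the full circle by elementary
means, with no Riemann--Hilbert analysis.

For a function $v(\theta)$ integrable on the circle, write
\[
v_k=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}v(\theta)\,d\theta,\qquad
D_n(v)=\det(v_{j-k})_{j,k=0}^{n-1}.
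\]
(This determinant is called $D_{n-1}$ in \cite{K}.) Call a function
\emph{regular} if it is positive and its derivative satisfies a Lipschitz
condition of some positive order. For $u$ regular on the circle, Szeg\H o's
theorem \cite{GS} says that $D_n(u)\sim H(u)^nE(u)$ as $n\to\infty$, where
\[
H(u)=\exp\,(\ln u)_0,\qquad E(u)=\exp\sum_{k=1}^\infty k|(\ln u)_k|^2 .
\]
Lenard \cite{Le} and Fisher and Hartwig \cite{FH} predicted how this changes
for the symbols
\begin{equation}\label{v}
v(\theta)=u(\theta)\prod_j|z-t_j|^{2a_j},\qquad z=e^{i\theta},
\end{equation}
where $u$ is regular and the $t_j$ are finitely many distinct points of the
circle. Widom \cite{W2} proved that if all $a_j>-1/2$, then
\begin{equation}\label{W}
D_n(v)\sim H(v)^n\,n^{\sigma(v)}\,\cE(v)\prod_jB(a_j),\qquad
B(a)=\frac{G(1+a)^2}{G(1+2a)}.
\end{equation}
Here $G$ is the Barnes function, $H(v)=H(u)$, and
\begin{equation}\label{cE}
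\sigma(v)=\sum_ja_j^2,\qquad
\cE(v)=E(u)\prod_j\left(\frac{H(u)}{u(\arg t_j)}\right)^{a_j}
\prod_{j\ne l}|t_j-t_l|^{-a_ja_l}.
\end{equation}
We shall use the notation $H$, $\sigma$, $\cE$ for arbitrary real $a_j$.

Symmetric symbols that are regular on an arc and vanish off it were treated
by Widom \cite{W1}, and singularities on the arc were admitted by Krasovsky
\cite{K}. His theorem is the following. Let $0<\al<\pi$ and
$\al=\vp_1<\dots<\vp_R=2\pi-\al$. Let $f$ vanish outside the arc
$\al\le\vp\le2\pi-\al$, and on the arc let
\begin{equation}\label{f}
f(\vp)=\psi(\vp)\prod_{r=1}^R|e^{i\vp}-e^{i\vp_r}|^{2\al_r},\qquad \al_r>-1/2,
\end{equation}
with $\psi$ regular. Suppose that $f$ is symmetric:
$\psi(2\pi-\vp)=\psi(\vp)$, $\vp_{R+1-r}=2\pi-\vp_r$, $\al_{R+1-r}=\al_r$. Put
\[
\ga=\cos\frac\al2,\qquad A=\sum_{r=1}^R\al_r,\qquad
\vp(\theta)=2\arccos\Bigl(\ga\cos\frac\theta2\Bigr),\qquad
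\Psi(\theta)=\psi(\vp(\theta)).
\]
Then
\begin{equation}\label{main}
\begin{split}
D_n(f)\sim{}&\ga^{(n+A)^2}H(\Psi)^n
\Bigl(\frac n\ga\Bigr)^{2\al_1^2+\sum_1^R\al_r^2}
\Bigl(n\sin\frac\al2\Bigr)^{-1/4}\,
\frac{2^{4\al_1}\Gamma(1+2\al_1)\,G(3/2+2\al_1)^2}{\sqrt\pi\,G(2+4\al_1)}\\
&\times E(\Psi)\,(2\sin\al)^{2\al_1^2}
\prod_{r=1}^R\left(\frac{H(\Psi)}{\psi(\vp_r)}\right)^{\al_r}
\prod_{r\ne s}\left|2\sin\frac{\vp_r-\vp_s}2\right|^{-\al_r\al_s}\\
&\times\prod_{r=2}^{R-1}\frac{G(1+\al_r)^2}{G(1+2\al_r)}
\left(\frac{\sin^2(\vp_r/2)}{1-\ga^{-2}\cos^2(\vp_r/2)}\right)^{\al_r^2/2}.
\end{split}
\end{equation}

We prove (\ref{main}) under exactly these hypotheses. Like \cite{K}, we take
(\ref{W}) as known and compare $f$ with a symbol on the full circle, namely
\[
g(\theta)=F(\theta)\vp'(\theta),\qquad F(\theta)=f(\vp(\theta)),\qquad
0<\theta<2\pi .
\]
Let $\Phi_n$ be the monic polynomials orthogonal on the circle with weight
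$g$. Their coefficients are real, since $g$ is symmetric. With
$\Phi_n^*(z)=z^n\Phi_n(1/z)$, we have
\begin{equation}\label{ratio}
\frac{D_n(f)}{D_n(g)}=\ga^{n^2}\rho^{-n/2}\,
\frac{\Phi_n(\rho)+\Phi_n^*(\rho)}{2\Phi_n(1)},\qquad
\rho=\frac{1-\sin(\al/2)}{1+\sin(\al/2)}.
\end{equation}
An equivalent identity, resting on \cite{Z,K2}, is the starting point of
\cite{K}. We prove it directly below.

The numerator in (\ref{ratio}) is easy to handle because $\rho$ lies inside
the disc. The difficulty of the theorem is the value $\Phi_n(1)$, taken at a
singular point of the weight. In \cite{K} the corresponding quantity is found
by extending the Riemann--Hilbert analysis of \cite{KMVV}. This calls for a
local parametrix at every singularity and for an $n$-dependent analytic
approximation of $\psi$. Later studies of the polynomials at such points
\cite{MMS,DIK,CGMY} use the same method. For smoother $\psi$, one can now also
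derive (\ref{main}) from the Hankel determinant asymptotics of \cite{DIK},
which are built on that analysis, or from Ehrhardt's general Fisher--Hartwig
theorem \cite{E} applied to the complex symbol $(1-z)g$.

Our observation is that (\ref{W}) alone determines $\Phi_n(1)$. Applied to
$g$ and $|1-z|^2g$, it gives the growth of the sums
$\sum_{k\le n}\Phi_k(1)^2/\|\Phi_k\|^2$. Applied to $g$ with sizes $n$ and $2n$, it
shows that the terms change little, in ratio, over a range
$n\le k\le(1+\ep)n$. So the asymptotics of the sums may be differentiated.
This last step is the classical Tauberian argument for slowly oscillating
sequences \cite[Ch.~VI]{H}. The closest earlier idea we know is due to
Lubinsky \cite{Lu}, who obtains endpoint values of orthogonal polynomials from
universality limits of their reproducing kernels.

In Section 2 we prove (\ref{ratio}) and find its asymptotics. In Section 3 we
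collect the constants, for which no integrals need to be evaluated. Apart from
(\ref{W}), only textbook facts are used, and they are stated where they occur.

\section{The quotient $D_n(f)/D_n(g)$}
We first check that $g$ is of the form (\ref{v}). The function $\vp(\theta)$
is real analytic on $\mathbb R$, maps $[0,2\pi]$ increasingly onto the arc,
and satisfies $\vp(2\pi\pm\theta)=2\pi-\vp(\theta)$. Hence $\Psi$ is
$2\pi$-periodic, even and regular. Define $\theta_r\in[0,2\pi]$ by
$\vp(\theta_r)=\vp_r$, and put $\zeta=e^{i\vp(\theta)}$, $\zeta_r=e^{i\vp_r}$,
$z_r=e^{i\theta_r}$, so that $z_1=z_R=1$. Since
$1+\cos\vp=\ga^2(1+\cos\theta)$,
\[
|\zeta-\zeta_s|\,|\zeta-\bar\zeta_s|=2|\cos\vp-\cos\vp_s|
=\ga^2|z-z_s|\,|z-\bar z_s|.
\]
Raise this to the power $\al_s/2$ and multiply over $s$. By symmetry,
\begin{equation}\label{prod}
\prod_{s=1}^R|\zeta-\zeta_s|^{\al_s}=\ga^A\prod_{s=1}^R|z-z_s|^{\al_s}.
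\end{equation}
Next, $\rho^{1/2}+\rho^{-1/2}=2/\ga$, whence
$|1-\rho z|^2=4\rho\ga^{-2}(1-\ga^2\cos^2(\theta/2))=4\rho\ga^{-2}\sin^2(\vp/2)$.
As $\vp'=\ga\sin(\theta/2)/\sin(\vp/2)$, we obtain
\begin{equation}\label{Fg}
F=\ga^{2A}\,\Psi\prod_{s=1}^R|z-z_s|^{2\al_s},\qquad
g=\rho^{1/2}\,\frac{|1-z|}{|1-\rho z|}\,F .
\end{equation}
Thus $F$ and $g$ both have the form (\ref{v}). The exponent at $z=1$ is
$2\al_1$ for $F$, and
\[
b=2\al_1+1/2>-1/2
\]
for $g$. In particular, (\ref{W}) applies to $g$ and to $\tilde g=|1-z|^2g$.
We never apply it to $F$, which need not be integrable.

To compare the constants $\cE$ of different symbols, note that (\ref{v}) gives
$(\ln v)_k=(\ln u)_k-k^{-1}\sum_ja_jt_j^{-k}$ for $k\ge1$. Therefore
\begin{equation}\label{series}
\ln\cE(v)=\sum_{k=1}^\infty\Bigl(k|(\ln v)_k|^2-\frac{\sigma(v)}k\Bigr).
\end{equation}
Indeed, on expanding the square and summing the Fourier series of $\ln u$ and
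$\ln|z-t_l|$ at $z=t_j$ ($j\neq l$), we get the logarithms of the three
factors in (\ref{cE}). The same expression for the coefficients shows that the
series
\[
L=\sum_{k=1}^\infty\lambda_k\rho^k,\qquad
\Lambda=\sum_{k=1}^\infty\Bigl(\lambda_k+\frac bk\Bigr),\qquad
\text{where }\lambda_k=(\ln g)_k\in\mathbb R,
\]
converge. Their sums will cancel in the end.

\medskip
We now prove (\ref{ratio}). Let $v$ be any integrable function with
$v(2\pi-\theta)=v(\theta)$. It is orthogonal on $[0,2\pi]$ to
$\cos(m\theta/2)$ for odd $m$, so
\[
v_{j-k}=\frac1\pi\int_0^{2\pi}\sin\bigl((j+\tfrac14)\theta\bigr)
\sin\bigl((k+\tfrac14)\theta\bigr)\,v(\theta)\,d\theta,\qquad j,k\in\mathbb Z.
\]
Let $j$ and $k$ run over the first $n$ of the numbers $0,-1,1,-2,2,\dots$,
which form a block of consecutive integers. We see that $D_n(v)$ is the Gram
determinant of the functions $\sin((2m+1)\theta/4)$, $0\le m<n$. The $m$th of
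them is $\sin(\theta/4)$ times $1+2\sum_{l=1}^m\cos(l\theta/2)$, a monic
polynomial of degree $m$ in $x=2\cos(\theta/2)$. Since
$4\sin^2(\theta/4)=2-x$, we recover an identity of Basor and Ehrhardt
\cite[Cor.~2.5]{BE}:
\[
D_n(v)=\det\left(\frac1{4\pi}\int_0^{2\pi}x^{j+k}(2-x)\,v(\theta)\,d\theta
\right)_{j,k=0}^{n-1}.
\]
Use it for $v=g$ and for $v=f$. In the second case the substitution
$\vp=\vp(\theta)$ turns $2\cos(\vp/2)$ into $\ga x$ and $f\,d\vp$ into
$g\,d\theta$. Hence
\begin{equation}\label{DQ}
D_n(g)=Q(2),\qquad D_n(f)=\ga^{n^2}Q(2/\ga),
\end{equation}
where
\[
Q(t)=\det\left(\frac1{4\pi}\int_0^{2\pi}x^{j+k}(t-x)\,g(\theta)\,d\theta
\right)_{j,k=0}^{n-1}.
\]
This is the standard determinant \cite[\S2.2]{Sz} for the polynomial of degree
$n$, unique up to a factor, such that $Q(x)$ is orthogonal to
$1,x,\dots,x^{n-1}$ with respect to $g\,d\theta$.

Now $z^{-n/2}(\Phi_n(z)+\Phi_n^*(z))$ is a polynomial in $x=z^{1/2}+z^{-1/2}$
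of degree $n$, with the parity of $n$ and with leading coefficient
$1+\Phi_n(0)>0$ (see (\ref{rec}) below). It too is orthogonal to $x^m$ for
$m<n$. For odd $n-m$ this holds by the symmetry of $g$. For even $n-m$, the
function $z^{n/2}x^m$ is a polynomial in $z$ of degree less than $n$, so
$\int z^{-n/2}\Phi_n\,x^mg\,d\theta=0$, and we take the real part. Thus our
polynomial is a multiple of $Q(x)$. The points $x=2$ and $x=2/\ga$ correspond
to $z=1$ and $z=\rho$, so (\ref{DQ}) gives (\ref{ratio}).

\medskip
We turn to the asymptotics. Put
$h_k=\|\Phi_k\|^2=\frac1{2\pi}\int_0^{2\pi}|\Phi_k|^2g\,d\theta$ and
$c_k=\Phi_k(0)$. Recall \cite[Ch.~XI]{Sz} that $h_k=D_{k+1}(g)/D_k(g)$ and, for
$k\ge1$,
\begin{equation}\label{rec}
\Phi_k(z)=z\Phi_{k-1}(z)+c_k\Phi_{k-1}^*(z),\qquad
h_k=(1-c_k^2)h_{k-1},\qquad -1<c_k<1 .
\end{equation}
So $h_k$ decreases, and by (\ref{W}) its limit is $H=H(g)$. Using (\ref{W})
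once more,
\[
m\sum_{k>2m}c_k^2\le m\ln\frac{h_{2m}}H\le
\ln\frac{h_m\cdots h_{2m-1}}{H^m}=\ln\frac{D_{2m}(g)}{H^mD_m(g)}=O(1),
\]
that is,
\begin{equation}\label{tail}
\sum_{k>n}c_k^2=O(1/n).
\end{equation}

For the numerator of (\ref{ratio}) we follow Szeg\H o \cite[\S12.1]{Sz}. The
outer function $S(z)=\exp\sum_{k\ge1}\lambda_kz^k$ lies in the Hardy space of
the disc, and $|S|^2=g/H$ on the circle. The product $\Phi_n^*S$ has constant
term $1$, and the squares of its Taylor coefficients sum to $h_n/H\to1$.
Therefore $\Phi_n^*(\rho)S(\rho)\to1$. Since $c_n\to0$, the recurrence then
gives $\Phi_n(\rho)=\rho\,\Phi_{n-1}(\rho)+o(1)$, and so $\Phi_n(\rho)\to0$.
Thus
\begin{equation}\label{num}
\Phi_n(\rho)+\Phi_n^*(\rho)\to e^{-L}.
\end{equation}

For the denominator, put $y_k=\Phi_k(1)^2/h_k$ and $K_n=y_0+\dots+y_n$.
Expansion in the $\Phi_k$ and the Cauchy--Schwarz inequality show that $1/K_n$
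is the minimum of $\|P\|^2$ over polynomials $P$ of degree at most $n$ with
$P(1)=1$. In other words, it is the squared distance from $1$ to the span of
$(z-1)z^k$, $0\le k<n$. These $n$ functions have Gram determinant
$D_n(\tilde g)$, and together with $1$ they have Gram determinant
$D_{n+1}(g)$. Hence
\[
K_n=D_n(\tilde g)/D_{n+1}(g).
\]
Let $p=2b+1>0$. We have $H(\tilde g)=H$, $\sigma(\tilde g)=\sigma(g)+p$ and
$(\ln\tilde g)_k=\lambda_k-1/k$, so (\ref{series}) gives
$\cE(\tilde g)=e^{-2\Lambda}\cE(g)$. Also
$B(b+1)/B(b)=\Gamma(1+b)^2/(p\,\Gamma(1+2b)^2)$, because
$G(a+1)=\Gamma(a)G(a)$. Now (\ref{W}) yields
\begin{equation}\label{K}
K_n\sim\frac{Mn^p}p,\qquad
M=\frac{e^{-2\Lambda}}H\,\frac{\Gamma(1+b)^2}{\Gamma(1+2b)^2}.
\end{equation}

It remains to pass from $K_n$ to $y_n$. By (\ref{rec}),
$\Phi_k(1)=(1+c_k)\Phi_{k-1}(1)$. So $\Phi_k(1)>0$ and
$y_k/y_{k-1}=(1+c_k)/(1-c_k)$. Fix $\ep>0$ and let $m=\lfloor\ep n\rfloor$.
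For large $n$ and $n<k\le n+m$, the Cauchy--Schwarz inequality and
(\ref{tail}) give
\[
\Bigl|\ln\frac{y_k}{y_n}\Bigr|\le3\sum_{j=n+1}^{n+m}|c_j|
\le3\Bigl(m\sum_{j>n}c_j^2\Bigr)^{1/2}\le C\sqrt\ep ,
\]
with $C$ independent of $n$ and $\ep$. Thus $y_n$ is within a factor
$e^{C\sqrt\ep}$ of the mean of $y_{n+1},\dots,y_{n+m}$. By (\ref{K}), this
mean is
\[
\frac{K_{n+m}-K_n}m\sim Mn^{p-1}\,\frac{(1+\ep)^p-1}{p\,\ep}.
\]
Letting $n\to\infty$ and then $\ep\to0$, we find $y_n\sim Mn^{2b}$. Since
$h_n\to H$ and $\Phi_n(1)>0$,
\begin{equation}\label{den}
\Phi_n(1)\sim e^{-\Lambda}\,\frac{\Gamma(1+b)}{\Gamma(1+2b)}\,n^b .
\end{equation}
Insert (\ref{num}) and (\ref{den}) in (\ref{ratio}), and use the duplication
formula $\Gamma(1+2b)=2^{2b}\pi^{-1/2}\Gamma(1/2+b)\Gamma(1+b)$. The result is
\begin{equation}\label{ratio2}
\frac{D_n(f)}{D_n(g)}\sim\ga^{n^2}\rho^{-n/2}\,n^{-b}\,e^{\Lambda-L}\,
\frac{2^{4\al_1}\Gamma(1+2\al_1)}{\sqrt\pi}.
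\end{equation}

\section{Asymptotics of the determinant on the arc}
We multiply (\ref{ratio2}) by the expression (\ref{W}) for $D_n(g)$ and
rewrite the product in terms of $F$. By (\ref{Fg}),
\[
H(F)=\rho^{-1/2}H(g),\qquad \sigma(F)=\sigma(g)-b+\frac14,\qquad
(\ln F)_k=\lambda_k+\frac{1-\rho^k}{2k}\quad(k\ge1).
\]
Hence (\ref{series}) gives
\[
\ln\frac{\cE(F)}{\cE(g)}
=\sum_{k=1}^\infty\Bigl(\lambda_k+\frac bk-\lambda_k\rho^k
+\frac{\rho^{2k}-2\rho^k}{4k}\Bigr)
=\Lambda-L+\frac14\ln\frac{1-\rho}{1+\rho}.
\]
As $(1-\rho)/(1+\rho)=\sin(\al/2)$, we arrive at
\begin{equation}\label{short}
D_n(f)\sim\ga^{n^2}\Bigl(n\sin\frac\al2\Bigr)^{-1/4}
H(F)^n\,n^{\sigma(F)}\,\cE(F)\,
\frac{2^{4\al_1}\Gamma(1+2\al_1)}{\sqrt\pi}\,B(b)\prod_{r=2}^{R-1}B(\al_r).
\end{equation}

This is (\ref{main}) written in the variable $\theta$. To see it, note that
$B(b)=G(3/2+2\al_1)^2/G(2+4\al_1)$ and that, by (\ref{Fg}) and (\ref{cE}),
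\begin{equation}\label{data}
\begin{gathered}
H(F)=\ga^{2A}H(\Psi),\qquad \sigma(F)=2\al_1^2+\sum_{r=1}^R\al_r^2,\\
\cE(F)=E(\Psi)\prod_{r=1}^R\left(\frac{H(\Psi)}{\psi(\vp_r)}\right)^{\al_r}
\prod_{r,s:\,z_r\ne z_s}|z_r-z_s|^{-\al_r\al_s}.
\end{gathered}
\end{equation}
Only the last product still has to be expressed through the $\vp_r$. Letting
$\theta\to\theta_r$ in (\ref{prod}) and comparing leading terms, we get
\begin{equation}\label{limit}
\kappa_r^{\al_r}\prod_{s\ne r}|\zeta_r-\zeta_s|^{\al_s}
=\ga^A\prod_{s:\,z_s\ne z_r}|z_r-z_s|^{\al_s},
\end{equation}
where
\begin{align*}
\kappa_r&=\lim\frac{|\zeta-\zeta_r|}{|z-z_r|}=\vp'(\theta_r)
=\frac{\ga\sqrt{1-\ga^{-2}\cos^2(\vp_r/2)}}{\sin(\vp_r/2)},&&1<r<R,\\
\kappa_r&=\lim\frac{|\zeta-\zeta_r|}{|z-1|^2}=\frac{\vp''(0)}2
=\frac{\ga^2}{2\sin\al},&&r=1,R.
\end{align*}
Raising (\ref{limit}) to the power $-\al_r$ and multiplying over $r$, we find
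that the last product in (\ref{data}) equals
\[
\ga^{A^2-\sigma(F)}(2\sin\al)^{2\al_1^2}
\prod_{r=2}^{R-1}
\left(\frac{\sin^2(\vp_r/2)}{1-\ga^{-2}\cos^2(\vp_r/2)}\right)^{\al_r^2/2}
\prod_{r\ne s}\left|2\sin\frac{\vp_r-\vp_s}2\right|^{-\al_r\al_s}.
\]
With this and (\ref{data}), formula (\ref{short}) becomes (\ref{main}), and
the proof is finished.

\end{document}
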